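\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
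\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Tannaka duality for surface groups]{Families of representations and\\ Tannaka duality for surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fundamental group of a closed orientable hyperbolic surface is determined functorially, among all finitely generated residually finite groups, by the tensor category of its representations over $\ZZ[t_1,t_2,\ldots]$. In particular, the tensor autoequivalences of this category form the extended mapping class group. When the group is also allowed to act on the coefficient ring, its elements are exactly the automorphisms of the forgetful functor. The last statement also holds for free groups, braid groups and lattices in $\PSL_2(\CC)$. This settles two forms of Grothendieck's reconstruction problem for surface groups. His question on the automorphisms of the forgetful functor over a constant ring remains open for these groups.
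\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\Gamma$ be a finitely generated residually finite group, such as the fundamental group of a compact surface. For a commutative ring $R$, the finitely presented $R$-modules with an action of $\Gamma$ form a tensor category $\Rep_R(\Gamma)$. In \cite{Gro} Grothendieck raised the problem of reconstructing $\Gamma$ from this category. He introduced the group $\cl_R(\Gamma)$ of tensor automorphisms of the forgetful functor, and asked whether $\Gamma\to\cl_R(\Gamma)$ is bijective for a suitable $R$. Over $\ZZ$ he verified this for certain arithmetic groups with the congruence subgroup property.

The later results have been mostly negative. Lubotzky \cite{Lub} found counterexamples over $\ZZ$. Lubotzky and Venkataramana \cite{LV} showed that, for finitely generated groups of integral matrices, Grothendieck's examples are essentially the only ones with $\cl_\ZZ(\Gamma)=\Gamma$. In particular the duality over $\ZZ$ fails for non-abelian free groups, and hence for hyperbolic surface groups, which retract onto them. Moreover, a homomorphism which is an isomorphism on profinite completions induces an equivalence on $\Rep_R$ for every $R$ \cite{Gro}. Platonov and Tavgen \cite{PT}, and Bridson and Grunewald \cite{BG} in the finitely presented case, found such homomorphisms which are not bijective. Thus for general groups a tensor equivalence need not come from an isomorphism, whatever the ring.

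We show that the situation is better for surface groups, provided that the coefficients are large enough to carry all families of representations. Put $A=\ZZ[t_1,t_2,\ldots]$. Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two, and let $\Lambda$ be \emph{any} finitely generated residually finite group. Our first result (Theorem~\ref{main1}) is that
\[
\Isom(\Lambda,\Gamma)/\Gamma\longrightarrow
\Eq^{\otimes}_A(\Rep_A(\Gamma),\Rep_A(\Lambda)):\ u\mapsto u^*
\]
is bijective. Here $\Gamma$ acts by conjugation, and the target is the set of isomorphism classes of $A$-linear symmetric monoidal equivalences. Thus $\Rep_A(\Gamma)$ determines both $\Gamma$ and the extended mapping class group $\Out(\Gamma)$.

Our second result recovers the elements of the group. For this we let the group act on the coefficients. Let $T(\Gamma)$ be the automorphism group of the forgetful functor on finitely generated commutative rings with an action of $\Gamma$. It is the analogue of $\cl_R(\Gamma)$ for semilinear representations. We prove (Theorem~\ref{main2}) that
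\[
\Gamma\longrightarrow T(\Gamma)
\]
is bijective for finitely generated free groups, surface groups, braid groups, and all lattices in $\PSL_2(\CC)$, arithmetic or not.

These theorems fall short of the literal form of Grothendieck's question. We do not prove that $\cl_A(\Gamma)=\Gamma$ for non-abelian free groups or surface groups (see Remark~\ref{open}).

Both results rest on a characterization of $\Out(\Gamma)$ inside the uncountable group $\Out(\wh\Gamma)$. Its elements are exactly the classes which act polynomially on the $\SL_2$-characters of all sufficiently deep characteristic subgroups (Proposition~\ref{rigid}). The essential input is the work of March\'e and Simon \cite{MaS} on automorphisms and valuations of character varieties. To identify the unknown group $\Lambda$ we also use the trees of Morgan and Shalen \cite{MoS} and the theorem of Rips \cite{GLP}.

Let us mention some related work. Jaikin-Zapirain and Lubotzky \cite{JL} deduce from Grothendieck's theorem that a homomorphism from a surface group to $\Lambda$ is bijective if it is an isomorphism on profinite completions. In our setting no homomorphism is given. McReynolds and Spitler \cite{McS} compare the representations of groups with isomorphic profinite completions in the absence of a homomorphism. Profinite rigidity, established in \cite{BMRS} for some arithmetic lattices, concerns the isomorphism type of a group, whereas we determine all equivalences. The action of outer automorphisms on character schemes is a device of Bass and Lubotzky \cite{BL}, and their detection on the homology of finite covers appears in \cite{Kob}.

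The paper is arranged as follows. Section~\ref{sec:2} fixes notation and collects the results that we quote. In Section~\ref{sec:3} we attach an isomorphism of profinite completions to a tensor equivalence and transport families of representations along it. Section~\ref{sec:4} contains the two rigidity statements for surface groups. In Section~\ref{sec:5} we deduce the main theorems.

\section{Preliminaries and trace rings}\label{sec:2}

Rings are commutative. The groups $\Gamma$, $\Lambda$, $\Pi$, $\Delta$ are always finitely generated, and homomorphisms of profinite groups are continuous.

\subsection{Profinite completions and representations}
We denote by $\wh\Gamma$ the profinite completion of $\Gamma$, and by $\wh\rho$ the continuous extension of a homomorphism $\rho$ from $\Gamma$ to a profinite group. Subgroups of finite index of $\Gamma$ correspond to open subgroups of $\wh\Gamma$. Let $\Gamma(n)$ be the intersection of all subgroups of index at most $n$. Every isomorphism $\wh\Lambda\to\wh\Gamma$ maps $\wh{\Lambda(n)}$ onto $\wh{\Gamma(n)}$. The groups $\Aut(\wh\Gamma)$ and $\Out(\wh\Gamma)$ are profinite, and a surjective endomorphism of $\wh\Gamma$ is bijective.

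A finitely generated ring has finitely many ideals of each finite index, and its maximal ideals have finite index. If $M$ is a finitely generated module over it, then $\bigcap IM=0$, where $I$ runs over the ideals of finite index.

Put $A_n=\ZZ[t_1,\ldots,t_n]$ and $A=\bigcup A_n$. The ring $A$ is coherent, so $\Rep_A(\Gamma)$ is abelian. Each object $M$ has the form $M_n\otimes_{A_n}A$ with $M_n\in\Rep_{A_n}(\Gamma)$ for large $n$; we then say that $M$ is \emph{defined over} $A_n$. A \emph{tensor equivalence} is an $A$-linear symmetric monoidal equivalence.

An object $V$ has \emph{finite monodromy} if $\Gamma$ acts on it through a finite quotient. In that case every homomorphism $\alpha:\wh\Lambda\to\wh\Gamma$ defines an object $\alpha^*V$ of $\Rep_A(\Lambda)$. If $M$ is defined over $A_n$ and $I\subset A_n$ has finite index, then $M/IM$ has finite monodromy.

\subsection{Trace rings}
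For $\gamma\in\Pi$, let $\mathrm{t}_\gamma$ be the function $\rho\mapsto\tr\rho(\gamma)$ on $\Hom(\Pi,\SL_2(\CC))$. The ring generated by these functions is finitely generated \cite[Proposition 1.4.1]{CS}. Let $\TT(\Pi)$ be the $\QQ$-algebra which they generate. It is the ring of conjugation-invariant regular functions defined over $\QQ$, and $\TT(\Pi)\otimes\CC$ is the coordinate ring of the character variety.

A \emph{finite representation} of $\Pi$ is a homomorphism $\Pi\to\SL_2(k)$ with $k$ a finite field. The words \emph{almost all} allow the exclusion of finitely many characteristics. We use the following principle repeatedly: a regular function on a scheme of finite type over $\ZZ$ vanishes at all complex points if and only if it vanishes at almost all points with values in finite fields. In particular, an element of $\TT(\Pi)$ can be evaluated at almost all finite representations, and it is determined by these values.

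We say that $y\in\wh\Pi$ has \emph{polynomial trace} if there is $f\in\TT(\Pi)$ such that $\tr\wh\rho(y)=f(\rho)$ for almost all finite representations $\rho$. An isomorphism $\alpha:\wh\Lambda\to\wh\Gamma$ is \emph{algebraic} if, for all large $n$, the elements of $\alpha(\Lambda(n))$ have polynomial trace in $\wh{\Gamma(n)}$ and the same holds for $\alpha^{-1}$.

\begin{Lemma}\label{trace}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $y\in\wh\Pi$. Suppose that a regular function $f$ on the $\ZZ$-scheme $\Hom(\Pi,\SL_2)$ satisfies $f(\rho)=\tr\wh\rho(y)$ for all finite representations. Then $y$ has polynomial trace.
\item Let $\alpha:\wh{\Pi'}\to\wh\Pi$ be an isomorphism such that all elements of $\alpha(\Pi')$ and $\alpha^{-1}(\Pi)$ have polynomial trace. Then there is an isomorphism $\alpha_*:\TT(\Pi')\to\TT(\Pi)$ such that, for each $\lambda\in\Pi'$, we have $\alpha_*(\mathrm{t}_\lambda)(\rho)=\tr\wh\rho(\alpha\lambda)$ for almost all $\rho$.
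\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), the above principle on $\SL_2\times\Hom(\Pi,\SL_2)$ shows that $f$ is invariant on complex points. Hence it defines an element of $\TT(\Pi)$.

For (ii), the map $\rho\mapsto\wh\rho\circ\alpha$ is a bijection on finite representations which preserves the field. Thus a polynomial relation among the $\mathrm{t}_\lambda$ gives the same relation among their proposed images. So $\alpha_*$ is a well defined homomorphism, given on almost all finite representations by composition with this bijection. Its inverse is $(\alpha^{-1})_*$.
\end{proof}

\subsection{Surface groups}\label{subsec:surf}
A \emph{surface group} is the fundamental group of a closed orientable surface of genus $g\ge2$. A \emph{Fuchsian group} means a discrete cocompact subgroup of $\PSL_2(\RR)$. We quote the following facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
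\item If $\Pi$ is a torsion-free normal subgroup of finite index in a Fuchsian group $\Delta$, then $\Delta/\Pi$ acts faithfully on $H_1(\Pi,\FF_5)$ \cite[Theorems 6.8 and 6.9]{FM}.

\item A surface group of genus at least three has a discrete faithful representation in $\SL_2(\RR)$ whose image in $\PGL_2(\RR)$ is its own commensurator. Indeed, a very general hyperbolic structure gives a maximal Fuchsian group \cite{Gre}, has no orientation-reversing isometry, and is not arithmetic. The commensurator of a non-arithmetic lattice is discrete \cite{Mar}.

\item For a surface group $\Pi$ of genus $g$, the variety $\Hom(\Pi,\SL_2(\CC))$ is irreducible of dimension $6g-3$ \cite{RBC}, and $\TT(\Pi)$ is a domain of dimension $6g-6$. The irreducible representations in $\SU(2)$ form a totally real submanifold of dimension $6g-3$, so they are Zariski dense.

\item (March\'e--Simon \cite{MaS}.) If the surface group $\Pi$ has genus at least three, every automorphism of the $\CC$-algebra $\TT(\Pi)\otimes\CC$ has the form $\mathrm{t}_\gamma\mapsto\epsilon(\gamma)\mathrm{t}_{\phi(\gamma)}$ with $\phi\in\Aut(\Pi)$ and $\epsilon\in\Hom(\Pi,\{\pm1\})$.

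\item For a surface group $\Pi$, the fraction field of $\TT(\Pi)\otimes\CC$ has a real valuation which is negative on every non-constant regular function. Indeed, the products of traces $\mathrm{t}_\mu$ indexed by multicurves form a basis, and each measured lamination $\nu$ defines a valuation
\[
v\Bigl(\sum c_\mu \mathrm{t}_\mu\Bigr)=-\max\{i(\nu,\mu)\mid c_\mu\ne0\}
\]
by \cite{MaS}. Take a lamination $\nu$ which has positive intersection with every essential simple closed curve.

\item If $K$ is a field with a real valuation $v$, then $\SL_2(K)$ acts isometrically on an $\RR$-tree, and a matrix $h$ with $v(\tr h)<0$ has no fixed point \cite{MoS}. A finitely generated group acting freely on an $\RR$-tree is a free product of free abelian groups and fundamental groups of closed surfaces (Rips, see \cite{GLP}).
\end{enumerate}

\section{Transport Lemmas}\label{sec:3}

Let $\Phi:\Rep_A(\Gamma)\to\Rep_A(\Lambda)$ be a tensor equivalence. We do not assume that it commutes with the forgetful functors. It is exact and $A$-linear, so $\Phi(M/IM)=\Phi M/I\Phi M$ for every finitely generated ideal $I$. Since $\Phi$ also preserves the unit, it is canonically the identity on modules with trivial action.

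\begin{Proposition}\label{profinite}
There exist an isomorphism $\alpha:\wh\Lambda\to\wh\Gamma$ and isomorphisms $\theta_V:\Phi V\to\alpha^*V$, natural and monoidal in the objects $V$ with finite monodromy.
\end{Proposition}

\begin{proof}
Every finite \'etale cover of $\operatorname{Spec}A$ is split. Indeed, it is defined over some $A_n$. Its restriction to $\mathbb{A}^n_\QQ$ is constant, because affine space over $\overline\QQ$ is simply connected. Its restriction to the zero section is split by Minkowski's theorem. Hence it is generically split, and therefore split by normality.

For a finite quotient $Q$ of $\Gamma$, let $\OO(Q)$ be the algebra of functions $Q\to A$. The group $\Gamma$ acts by left translation, and $Q$ acts by right translation on this algebra object. Put $E_Q=\Phi\OO(Q)$. This object is dualizable and nonzero, so it is a faithfully flat finite projective $A$-module. The Galois isomorphism $\OO(Q)\otimes\OO(Q)\simeq\prod_Q\OO(Q)$ is preserved by $\Phi$. Thus $\operatorname{Spec}E_Q$ is a $Q$-torsor, necessarily split, on which $\Lambda$ acts.

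The sets of sections of these torsors form an inverse system of nonempty finite sets. A compatible choice of sections gives a homomorphism $\alpha:\wh\Lambda\to\wh\Gamma$ and compatible $Q$-equivariant isomorphisms of algebras $E_Q\simeq\alpha^*\OO(Q)$. Since $\Hom(A,E_Q)=\Hom(A,\OO(Q))=A$, the map $\alpha$ is surjective. By symmetry there is also a surjection $\wh\Gamma\to\wh\Lambda$, and so $\alpha$ is bijective.

Suppose that $\Gamma$ acts on $V$ through $Q$, and let $V_0$ be $V$ with the trivial action of $\Gamma$ and the given action of $Q$. Then $V\simeq(\OO(Q)\otimes V_0)^Q$, naturally and compatibly with tensor products. Applying $\Phi$ gives $\theta_V$.
\end{proof}

We fix $\alpha$ and $\theta$. They provide the same data for a quasi-inverse of $\Phi$, with $\alpha^{-1}$ in place of $\alpha$.

\begin{Lemma}\label{transport}
Let $\Pi\subset\Gamma$ be a normal subgroup of finite index and let $\Pi'\subset\Lambda$ correspond to it under $\alpha$. Let $R$ be a finitely generated reduced ring and let $\rho:\Pi\to\SL_2(R)$. There is a locally free $R$-module $N$ of rank two, with an action of $\Pi'$ of determinant one, such that $N/\mathfrak{m}N\simeq\alpha^*(\rho\bmod\mathfrak m)$ for every maximal ideal $\mathfrak m$.
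\end{Lemma}

\begin{proof}
Write $R=A_n/J$ and put $M=(\operatorname{Ind}_\Pi^\Gamma R^2)\otimes_{A_n}A$. This is a module over the algebra object $\OO(\Gamma/\Pi)$. Hence $\Phi M$ is a module over $\alpha^*\OO(\Gamma/\Pi)$. The idempotent $e$ of the trivial coset is fixed by $\Pi'$. Let $N$ be obtained from $e\Phi M$ by setting $t_j=0$ for $j>n$. It is killed by $J$, so it is a finitely generated $R$-module.

The isomorphism $\theta_{M/\mathfrak mM}$ commutes with $e$, because $\theta$ is natural and monoidal. It therefore gives the required description of $N/\mathfrak mN$. The ring $R$ is reduced and Jacobson, and all closed fibres of $N$ have dimension two. Thus $N$ is locally free, and the determinant may be checked on closed fibres.
\end{proof}

\begin{Corollary}\label{algebraic}
For every pair $\Pi,\Pi'$ as above, the elements of $\alpha(\Pi')$ and $\alpha^{-1}(\Pi)$ have polynomial trace. In particular $\alpha$ is algebraic.
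\end{Corollary}

\begin{proof}
Apply Lemma~\ref{transport} to the universal representation over the reduced coordinate ring of $\Hom(\Pi,\SL_2)$. The traces on $N$ satisfy the hypothesis of Lemma~\ref{trace}(i). The same argument applies to $\alpha^{-1}$.
\end{proof}

For surface groups, a tensor equivalence is determined by its restriction to objects with finite monodromy.

\begin{Lemma}\label{extension}
Suppose that $\Lambda=\Gamma$ is a surface group and that $\alpha$ is the identity. Then $\theta$ extends uniquely to a monoidal isomorphism $\Phi\simeq\operatorname{id}$.
\end{Lemma}

\begin{proof}
Let $M$ and $M'=\Phi M$ be defined over $A_n$. For an ideal $I\subset A_n$ of finite index we have an isomorphism $\theta_I:M'/IM'\to M/IM$. Call $M$ \emph{good} if some $A$-linear map $\eta_M:M'\to M$ reduces to $\theta_I$ for all $I$. This property persists when $n$ is increased, by the naturality of $\theta$.

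Since $\bigcap IM=0$, the map $\eta_M$ is unique and equivariant. For the same reason it is natural and monoidal on good objects. It is defined over some $A_m$ and is bijective modulo all ideals of finite index of $A_m$, so it is an isomorphism. It remains to show that all objects are good.

Let $a_1,b_1,\ldots,a_g,b_g$ be standard generators of $\Gamma$. First suppose that $a_1-1$ is invertible on $M$. Then it is invertible on each $M/IM$ and $M'/IM'$, and hence on $M'$. For any module $W$ on which $a_1-1$ is invertible, there is a natural isomorphism
\begin{equation}\label{h1}
H^1(\Gamma,W)\simeq W^{2g-2}.
\end{equation}
Indeed, each class has a unique representative $c$ with $c(a_1)=0$. In the equation imposed by the surface relation, the coefficient of $c(b_1)$ is $a_1b_1(1-a_1^{-1})b_1^{-1}$, which is invertible. So the values of $c$ on $a_2,b_2,\ldots,a_g,b_g$ are arbitrary and determine $c$.

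We have $H^1(\Gamma,W)=\Ext^1(A,W)$ in $\Rep_A(\Gamma)$. Thus $\Phi$ induces natural $A$-linear isomorphisms $\Phi_W:H^1(\Gamma,W)\to H^1(\Gamma,\Phi W)$. For $W=M/IM$, every extension of $A$ by $W$ has finite monodromy, since $W$ has finite monodromy and is killed by a positive integer. Applying $\theta$ to these extensions shows that $\Phi_W^{-1}=H^1(\theta_I)$. By (\ref{h1}), the map $\Phi_M^{-1}$ is a square matrix of maps $M'\to M$, and any of its diagonal entries reduces to $\theta_I$ for all $I$. Hence $M$ is good.

Now let $M$ be arbitrary. Choose a monic polynomial $p(x)\in A[x]$ which is divisible by $x(x-1)$ and annihilates the action of $a_1$ on $M$. Put $L=A[s]/(p(s)+1)$. This is a nonzero finite free $A$-module, and $s$ and $s-1$ are units in it. Let $a_1$ act on $L$ by $s^{-1}$, and let the other generators act trivially.

On $M\otimes L$ we have $p(a_1\otimes1)-p(s)=1$, so $a_1\otimes1-s$ is invertible. Thus $a_1-1$ is invertible on $L$ and on $M\otimes L$, and both objects are good. The map
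\[
\eta_{M\otimes L}\circ(1\otimes\eta_L^{-1}):M'\otimes L\longrightarrow M\otimes L
\]
reduces to $\theta_I\otimes1$ for all $I$, once $n$ is large. A diagonal entry with respect to a basis of $L$ shows that $M$ is good.
\end{proof}

\section{Algebraic isomorphisms and character varieties}\label{sec:4}

We first determine the algebraic automorphisms of the profinite completion of a Fuchsian group. Groups with torsion will be needed in Section~\ref{sec:5}.

\begin{Lemma}\label{comm}
Let $\Pi_0$ be a surface group of genus at least three and let $\psi:\Pi\to\Pi'$ be an isomorphism between subgroups of finite index of $\Pi_0$. If $\mathrm{t}_{\psi(\gamma)}=\mathrm{t}_\gamma$ in $\TT(\Pi_0)$ for all $\gamma\in\Pi$, then $\psi$ is conjugation by an element of $\Pi_0$.
\end{Lemma}

\begin{proof}
Take a representation $\rho$ as in (B). The irreducible representations $\rho|_\Pi$ and $\rho\circ\psi$ have the same character, so they are conjugate by some $h\in\SL_2(\CC)$. Both images have limit set $\mathbb P^1(\RR)$. Thus $h$ defines an element of $\PGL_2(\RR)$. This element commensurates the image of $\Pi_0$, so it belongs to that image.
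\end{proof}

\begin{Lemma}\label{normalizer}
Let $\Delta$ be a Fuchsian group and suppose that $\Pi_0=\Delta(n_0)$ is a surface group of genus at least three. Then $\Pi_0$ has trivial centralizer in $\wh\Delta$, and its normalizer is $\Delta$. In particular $\Out(\Delta)\to\Out(\wh\Delta)$ is injective.
\end{Lemma}

\begin{proof}
An element centralizing $\Pi_0$ acts trivially on $H_1(\Delta(n),\FF_5)$ for $n\ge n_0$. By (A) it lies in every $\wh{\Delta(n)}$, so it is trivial.

Let $y$ normalize $\Pi_0$. After multiplication by an element of $\Delta$ we may assume $y\in\wh\Pi_0$. Conjugation by $y$ preserves traces in all finite representations of $\Pi_0$, and hence in $\TT(\Pi_0)$. By Lemma~\ref{comm} it is conjugation by some $x\in\Pi_0$. Then $x^{-1}y$ centralizes $\Pi_0$, so $y=x$. The last assertion follows because $\Pi_0$ is characteristic in $\Delta$.
\end{proof}

For surface groups the injectivity goes back to Grossman \cite{Grs}. From now on we regard $\Out(\Delta)$ as a subgroup of $\Out(\wh\Delta)$.

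\begin{Proposition}\label{rigid}
Let $\Delta$ be a Fuchsian group. An automorphism $\alpha$ of $\wh\Delta$ is algebraic if and only if its class lies in $\Out(\Delta)$.
\end{Proposition}

\begin{proof}
The condition is sufficient, since $\wh\Delta=\wh{\Delta(n)}\,\Delta$ and conjugation by $\wh{\Delta(n)}$ does not change traces on $\wh{\Delta(n)}$.

Conversely, let $\alpha$ be algebraic. Choose $n_0$ so large that the defining condition holds for $n\ge n_0$ and that $\Pi_0=\Delta(n_0)$ is a surface group of genus at least three. Put $\Pi_j=\Delta(n_0+j)$. By Lemma~\ref{trace}(ii) and (D), there is $\phi_j\in\Aut(\Pi_j)$ such that, for each $\gamma\in\Pi_j$,
\begin{equation}\label{traces}
\tr\wh\rho(\alpha\gamma)=\tr\rho(\phi_j\gamma)
\end{equation}
for almost all finite representations $\rho$ of $\Pi_j$. Here the sign character $\epsilon$ is trivial, as one sees at the trivial representation.

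Apply (\ref{traces}) to restrictions of representations of $\Pi_0$. We obtain $\mathrm{t}_{\phi_j\gamma}=\mathrm{t}_{\phi_0\gamma}$ in $\TT(\Pi_0)$ for $\gamma\in\Pi_j$. By Lemma~\ref{comm} there is $x_j\in\Pi_0$ such that $\phi_j$ is the restriction of the automorphism
\[
\beta_j:\Pi_0\longrightarrow\Pi_0,\qquad\gamma\mapsto x_j\phi_0(\gamma)x_j^{-1}.
\]

We compare $\alpha$ and $\beta_j$ on $V=H_1(\Pi_j,\FF_5)$. Fix representatives $\gamma\in\Pi_j$ of the elements of $V$, and a finite field $k$ of large characteristic containing the fifth roots of unity. For a character $\chi:V\to k^\times$, formula (\ref{traces}) with $\rho=\chi\oplus\chi^{-1}$ gives $\chi(\alpha\gamma)=\chi(\beta_j\gamma)^{\pm1}$. A group is never the union of two proper subgroups. Applying this first to the group of characters and then to $V$, we find that $\alpha=\pm\beta_j$ on $V$.

By (A), the group $\Pi_0/\Pi_j$ embeds in $\operatorname{GL}(V)$. The automorphisms induced on it by $\alpha$ and $\beta_j$ are given by conjugation with their actions on $V$. They are therefore equal. Thus, for every $j$, the set of $x\in\wh\Pi_0$ such that
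\[
\alpha(\gamma)\equiv x\phi_0(\gamma)x^{-1}\pmod{\wh\Pi_j}\qquad\text{for all }\gamma\in\Pi_0
\]
is nonempty. These sets are compact and decreasing, so they have a common point.

After composition with an inner automorphism we may now assume $\alpha(\Pi_0)=\Pi_0$. Then $\alpha(\Delta)$ and $\alpha^{-1}(\Delta)$ normalize $\Pi_0$. Lemma~\ref{normalizer} gives $\alpha(\Delta)=\Delta$.
\end{proof}

Next we identify the group at the other end of a tensor equivalence.

\begin{Proposition}\label{partner}
Let $\Gamma$ be a surface group and let $\Lambda$ be finitely generated and residually finite. If there is a tensor equivalence $\Rep_A(\Gamma)\simeq\Rep_A(\Lambda)$, then $\Lambda\simeq\Gamma$.
\end{Proposition}

\begin{proof}
Let $g$ be the genus. Let $\alpha$ be as in Proposition~\ref{profinite}, and let $\alpha_*:\TT(\Lambda)\to\TT(\Gamma)$ be the isomorphism given by Corollary~\ref{algebraic} and Lemma~\ref{trace}. Let $R$ be the ring of functions on $\Hom(\Gamma,\SL_2(\CC))$ generated over $\ZZ$ by the matrix entries. It is a domain by (C). Denote by $K\subset K'$ the fraction fields of $\TT(\Gamma)$ and $R$.

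Lemma~\ref{transport}, applied to the tautological representation over $R$, gives
\[
\tau:\Lambda\longrightarrow\SL_2(K'),\qquad\tr\tau(\lambda)=\alpha_*(\mathrm{t}_\lambda).
\]
Some closed fibre of the tautological representation is absolutely irreducible. Hence so is the corresponding fibre of the transported module, and so is $\tau$. Put $L=\tau(\Lambda)$.

\textbf{Step 1.} We claim that every nontrivial element of $L$ has non-constant trace. A constant trace must be $2$, its value at the trivial representation. So suppose that $L$ contains a nontrivial unipotent element. The $K$-span of $L$ is a quaternion algebra over $K$, because $\tau$ is absolutely irreducible with traces in $K$. It contains a nonzero nilpotent element, so it is split.

Thus $\tau$ is conjugate to a representation $\tau_0$ over a finitely generated subring $R_0\subset K$. Apply Lemma~\ref{transport} to $\tau_0$ and the inverse equivalence. We obtain $\sigma:\Gamma\to\SL_2(K)$. Evaluation at the closed points of $R_0$ shows that $\tr\sigma(\gamma)$ is the value of $\alpha_*^{-1}(\mathrm{t}_\gamma)$ at $\tau_0$, which is $\mathrm{t}_\gamma$.

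The entries of $\sigma$ lie in $\TT(\Gamma)[1/h]$ for some $h\ne0$. By (C) there is an irreducible representation $\rho:\Gamma\to\SU(2)$ with $h(\rho)\ne0$. Its traces are real, so specializing $\sigma$ at $\rho$ gives a representation in $\SL_2(\RR)$ which is conjugate to $\rho$. This is impossible, since relatively compact subgroups of $\SL_2(\RR)$ are abelian. The claim follows.

\textbf{Step 2.} Extend the valuation of (E) from $K$ to a real valuation of $K'$. By Step 1 and (F), the group $L$ acts freely on an $\RR$-tree. Hence $L=L_1*\cdots*L_r$, where each $L_i$ is a nontrivial free abelian group or the fundamental group of a closed surface.

If $\tau(\lambda)=1$, then $\mathrm{t}_\lambda=2$ in $\TT(\Lambda)$. Evaluating at diagonal representations, we see that $\lambda$ is trivial in $H_1(\Lambda,\ZZ)$. Thus $H_1(L,\ZZ)=H_1(\Lambda,\ZZ)\simeq\ZZ^{2g}$. In particular no factor is the group of a non-orientable surface.

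Nor is any factor infinite cyclic. Indeed, if $L=L'*\ZZ$, then $L$ has a subgroup $L'*L'*\ZZ$ of index two, with first Betti number $4g-1$. But all subgroups of index two in $\Lambda$ have first Betti number $4g-2$, since $\wh\Lambda\simeq\wh\Gamma$.

\textbf{Step 3.} Put $\delta(G)=3b_1(G)-\dim\Hom(G,\SL_2(\CC))$. This number is additive under free products. It equals $2k-2$ for $\ZZ^k$ with $k\geq1$, and it equals $3$ for a surface group. The absolutely irreducible representation $\tau$ has trace field $K$, of transcendence degree $6g-6$. Hence $\dim\Hom(L,\SL_2(\CC))\ge6g-3$, that is, $\delta(L)\le3$.

Each factor contributes at least $2$, so $r=1$. Since $b_1(L)=2g\ge4$, the group $L$ is a surface group of genus $g$. The surjection $\wh\Lambda\to\wh L\simeq\wh\Gamma\simeq\wh\Lambda$ is then bijective. As $\Lambda$ is residually finite, we conclude that $\Lambda\simeq L$.
\end{proof}

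\section{Tannaka duality}\label{sec:5}

We can now describe all tensor equivalences.

\begin{Theorem}\label{main1}
Let $\Gamma$ be a surface group, let $\Lambda$ be a finitely generated residually finite group, and let $A=\ZZ[t_1,t_2,\ldots]$. Then the map
\[
\Isom(\Lambda,\Gamma)/\Gamma\longrightarrow\Eq^\otimes_A(\Rep_A(\Gamma),\Rep_A(\Lambda)):\ u\mapsto u^*
\]
is bijective.
\end{Theorem}

\begin{proof}
Let $\Phi$ be a tensor equivalence, with $\alpha$ and $\theta$ as in Proposition~\ref{profinite}. By Proposition~\ref{partner} we have $\Lambda\simeq\Gamma$. By Corollary~\ref{algebraic} and Proposition~\ref{rigid}, there are an isomorphism $u:\Lambda\to\Gamma$ and an element $y\in\wh\Gamma$ with $\alpha(\lambda)=yu(\lambda)y^{-1}$. Then $y^{-1}\theta$ is a monoidal isomorphism $\Phi\simeq u^*$ on objects with finite monodromy. Lemma~\ref{extension}, applied to $(u^{-1})^*\circ\Phi$, extends it to all objects.

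Suppose that $u^*\simeq u'^*$ as tensor functors. Restricting to the algebras of functions on finite $\Gamma$-sets, we see that $u$ and $u'$ are conjugate by an element of $\wh\Gamma$. By Lemma~\ref{normalizer} they are conjugate by an element of $\Gamma$.
\end{proof}

\begin{Corollary}
Let $S$ be a closed orientable surface of genus at least two. The group of isomorphism classes of tensor autoequivalences of $\Rep_A(\pi_1S)$ is the extended mapping class group of $S$.
\end{Corollary}

\begin{proof}
The latter group is $\Out(\pi_1S)$ by the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}.
\end{proof}

We turn to the semilinear form of the duality. A \emph{$\Gamma$-ring} is a finitely generated ring with an action of $\Gamma$. Let $T(\Gamma)$ be the automorphism group of the forgetful functor from $\Gamma$-rings to rings. We say that $\Gamma$ is \emph{reflexive} if $\Gamma\to T(\Gamma)$ is bijective.

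In a $\Gamma$-ring $B$, the stable ideals are cofinal among the ideals of finite index. Hence $\wh\Gamma$ acts on the profinite completion $\wh B$, which contains $B$.

\begin{Lemma}\label{closure}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $T(\Gamma)=\{y\in\wh\Gamma\mid yB=B\text{ for every $\Gamma$-ring }B\}$. In particular $T(\Gamma)$ is functorial in $\Gamma$.
\item If $\Pi\subset\Gamma$ has finite index, then $T(\Gamma)\cap\wh\Pi=T(\Pi)$. Thus $\Gamma$ is reflexive if and only if $\Pi$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eta\in T(\Gamma)$. On the rings $\ZZ^X$, with $X$ a finite $\Gamma$-set, it is given by a unique $y\in\wh\Gamma$. On $\ZZ[x]$ with the trivial action it is the identity, because it commutes with evaluation at each integer. Hence it is the identity on all rings with trivial action.

A finite $\Gamma$-ring $B$ embeds equivariantly in $B_0\otimes\ZZ^Q$, where $Q$ is a finite quotient of $\Gamma$ and $B_0$ is $B$ with the trivial action. So $\eta=y$ on finite $\Gamma$-rings, and then on all $\Gamma$-rings. The converse inclusion is clear. This proves (i).

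For (ii), let $y\in T(\Gamma)\cap\wh\Pi$ and let $B$ be a $\Pi$-ring. Let $C=\bigotimes_{\Gamma/\Pi}B$ be the tensor induced $\Gamma$-ring. The inclusion $\iota:B\to C$ of the factor of the trivial coset is $\Pi$-equivariant, and multiplication gives a retraction of rings $\mu:C\to B$. For $b\in B$ we have $y^{\pm1}b=\wh\mu(y^{\pm1}\iota b)\in B$. Thus $y\in T(\Pi)$.
\end{proof}

\begin{Proposition}\label{outer}
Let $\Delta$ be a Fuchsian group and let $h:\Gamma\to\Out(\Delta)$ be a homomorphism. Then $\wh h:\wh\Gamma\to\Out(\wh\Delta)$ maps $T(\Gamma)$ into $\Out(\Delta)$.
\end{Proposition}

\begin{proof}
Put $E=\Gamma\times_{\Out(\Delta)}\Aut(\Delta)$, an extension of $\Gamma$ by $\Delta$. Lift $y\in T(\Gamma)$ to $e\in\wh E$, and let $\alpha$ be the automorphism of $\wh\Delta$ defined by $e$. By Proposition~\ref{rigid} it suffices to show that $\alpha$ is algebraic.

Let $\Pi=\Delta(n)$ be torsion-free. The group $E/\Pi$ acts on the finitely generated ring $B=\ZZ[\mathrm{t}_\gamma\mid\gamma\in\Pi]$ by $\phi\cdot\mathrm{t}_\gamma=\mathrm{t}_{\phi(\gamma)}$. Let $E_1$ be the kernel of its action on $H_1(\Pi,\FF_5)$. By (A) we have $E_1\cap(\Delta/\Pi)=1$. Thus $E_1$ maps isomorphically onto a subgroup $\Gamma_1\subset\Gamma$ of finite index.

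Write the image of $e$ in $\wh{E/\Pi}$ as $e_0e_1$, with $e_0\in E/\Pi$ and $e_1\in\wh E_1$. The image of $e_1$ in $\wh\Gamma$ lies in $T(\Gamma)\cap\wh\Gamma_1=T(\Gamma_1)$. Hence $e_1\in T(E_1)$, and $eB=B$.

Let $\gamma\in\Pi$ and put $f=e\cdot\mathrm{t}_\gamma\in B$. Almost every finite representation $\rho$ of $\Pi$ defines a homomorphism from $B$ to a finite field. For $\phi\in E$ sufficiently close to $e$, we then have
\[
f(\rho)=\mathrm{t}_{\phi(\gamma)}(\rho)=\tr\wh\rho(\alpha\gamma).
\]
Thus $\alpha\gamma$ has polynomial trace. The same argument applies to $\alpha^{-1}$.
\end{proof}

To apply this proposition we must turn inner automorphisms into outer ones. Let $\pi=\pi_1(S,x)$ be a surface group. Then $\Aut(\pi)$ is the extended mapping class group of $(S,x)$, and $\pi=\Inn(\pi)$ is the point-pushing subgroup \cite[Section 4.2 and Chapter 8]{FM}. Let $\Delta$ be the Fuchsian group of the orbifold $S$ with one cone point of order five at $x$. Every automorphism of $\Delta$ is induced by a homeomorphism of $(S,x)$ \cite{MH}. Hence there is a surjection
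\[
P:\Aut(\pi)\longrightarrow\Out(\Delta).
\]
The next lemma is an orbifold variant of the faithfulness of profinite point-pushing, for which see Asada \cite{Asa} and Hoshi and Mochizuki \cite{HM}. We give a direct proof.

\begin{Lemma}\label{push}
The homomorphism $\wh P:\wh\pi\to\Out(\wh\Delta)$ is injective, and $\wh P^{-1}(\Out(\Delta))=\pi$.
\end{Lemma}

\begin{proof}
Let $N\subset\pi$ be normal of finite index, and put $Q=\pi/N$. Let $S_N\to S$ be the corresponding cover, and let $X\simeq Q$ be the fibre over $x$. Put
\[
V=H_1(S_N,\FF_5),\qquad W=H_1(S_N\setminus X,\FF_5).
\]
Then $W$ is also the first homology, with coefficients in $\FF_5$, of the inverse image $N_\Delta$ of $N$ in $\Delta$. The kernel of $W\to V$ is spanned by the loops $c_q$ around the points of $X$, with the single relation $\sum c_q=0$.

For $\gamma\in N$, lift to $S_N$ an isotopy pushing $x$ around $\gamma$. The resulting homeomorphism acts on $W$ by
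\begin{equation}\label{pushing}
w\mapsto w\pm\sum_{q\in Q}\langle\overline w,q[\gamma]\rangle\,c_q.
\end{equation}
Here $\overline w$ is the image of $w$ in $V$, the bracket is the intersection form, and the sign depends only on conventions. To see this, note that the isotopy sweeps out a $2$-chain between a cycle and its image. The multiplicity of this chain at the point $q$ is $\pm\langle\overline w,q[\gamma]\rangle$. An automorphism of $\Delta$ representing $P(\gamma)$ acts on $W$ by (\ref{pushing}), up to an element of $Q$.

Suppose that $y\in\wh N$ lies in $\ker\wh P$. Choose $\gamma\in N$ so close to $y$ that $[\gamma]=[y]$ in $V$ and that $P(\gamma)$ is inner on the finite group $\Delta/\ker(N_\Delta\to W)$. Then (\ref{pushing}) is the action of an element of $Q$. This element acts trivially on $V$, so it is trivial by (A). Consequently $\langle\overline w,q[y]\rangle$ does not depend on $q$, and $[y]$ is fixed by $Q$.

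Now let $z\in\ker\wh P$, and suppose that its image $k$ in $Q$ is nontrivial. Applying the preceding paragraph to the commutators $[z,\gamma]$ with $\gamma\in N$, we obtain $(k-1)^2=0$ on $V$. By (A), the element $k$ has order five. Let $b\ge4$ be the first Betti number of $S_N/\langle k\rangle$. Then $\dim V=5b-8$.

On the other hand, the five-term exact sequence of this cyclic cover gives $\dim V/(k-1)V\le b$. Since $(k-1)^2=0$, it follows that $\dim V\le2b$. This is a contradiction. Hence $z\in\wh N$ for all $N$, and $\wh P$ is injective.

Finally suppose that $\wh P(y)=P(\phi)$ with $y\in\wh\pi$ and $\phi\in\Aut(\pi)$. Every element of $\wh P(\wh\pi)$ induces the trivial outer automorphism of the quotient $\wh\pi$ of $\wh\Delta$. By Lemma~\ref{normalizer}, $\phi$ is inner, say given by $\gamma\in\pi$. Injectivity gives $y=\gamma$.
\end{proof}

Recall that a group is \emph{subgroup separable} if all its finitely generated subgroups are closed in the profinite topology. For such a group $G$ and a finitely generated subgroup $H$, the map $\wh H\to\wh G$ is injective and $\wh H\cap G=H$. Surface groups have this property \cite{Sco}.

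\begin{Proposition}\label{fibre}
Let $H$ be a finitely generated normal subgroup of $\Gamma$. Suppose that there are a surface group $\pi$ and a homomorphism $\Gamma\to\Aut(\pi)$ which maps $H$ injectively into $\Inn(\pi)$. If $\Gamma/H$ is reflexive, then so is $\Gamma$.
\end{Proposition}

\begin{proof}
Let $h:\Gamma\to\Out(\Delta)$ be the composite with $P$. The map $\wh H\to\wh\Gamma\to\Out(\wh\Delta)$ is the restriction of $\wh P$ to $\wh H\subset\wh\pi$, so it is injective. We therefore have an exact sequence
\[
1\longrightarrow\wh H\longrightarrow\wh\Gamma\longrightarrow\wh{\Gamma/H}\longrightarrow1,
\]
and $\Gamma\to\wh\Gamma$ is injective.

Let $y\in T(\Gamma)$. Its image lies in $T(\Gamma/H)=\Gamma/H$. After multiplication by an element of $\Gamma$ we may assume $y\in\wh H$. By Proposition~\ref{outer} we have $\wh P(y)\in\Out(\Delta)$. Lemma~\ref{push} gives $y\in\pi\cap\wh H=H$.
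\end{proof}

This yields our second main result.

\begin{Theorem}\label{main2}
The homomorphism $\Gamma\to T(\Gamma)$ is bijective in each of the following cases:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Gamma$ is a finitely generated free group;
\item $\Gamma$ is a surface group, or more generally an extension of a reflexive group whose kernel is a surface group;
\item $\Gamma$ is a lattice in $\PSL_2(\CC)$, or a finitely generated subgroup of such a lattice;
\item $\Gamma$ is a braid group.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (i), embed $\Gamma$ in a surface group and apply Proposition~\ref{fibre} with $H=\Gamma$. For (ii), apply it to the conjugation action on the kernel.

For (iii), lattices in $\PSL_2(\CC)$ are subgroup separable and virtually fibred by the theorems of Agol and Wise \cite{Ago}, \cite{Wis} (see \cite{AFW}). By separability and Lemma~\ref{closure}, it suffices to treat $\pi_1(\Sigma)\rtimes\ZZ$, where $\Sigma$ is a compact orientable surface of negative Euler characteristic and the monodromy is a homeomorphism.

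If $\Sigma$ is closed, this follows from (i) and (ii). Otherwise we pass to a power of the monodromy and isotope it to be the identity on $\partial\Sigma$. It then extends by the identity to the double $S$ of $\Sigma$. With a base point on $\partial\Sigma$, we obtain a homomorphism $\pi_1(\Sigma)\rtimes\ZZ\to\Aut(\pi_1S)$ to which Proposition~\ref{fibre} applies.

For (iv), it suffices to treat the pure braid groups $PB_n$. We have $PB_2=\ZZ$, and $PB_{n+1}=F_n\rtimes PB_n$ for the Artin action. Let $n\geq2$ and let $\Sigma$ be a disc with $n$ holes. Its mapping class group relative to the boundary is $PB_n\times\ZZ^n$ \cite[Section 9.3]{FM}. With a base point on the outer boundary, $PB_n$ acts on $\pi_1\Sigma=F_n$ by the Artin action. Extension by the identity to the double $S$ gives $F_n\rtimes PB_n\to\Aut(\pi_1S)$. We conclude by Proposition~\ref{fibre} and induction on $n$.
\end{proof}

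\begin{Remark}
Let $\Gamma=\Out(\pi)$ for a surface group $\pi$. By Proposition~\ref{outer}, the image of $T(\Gamma)$ in $\Out(\wh\pi)$ is exactly $\Gamma$. Hence the extended mapping class group is a retract of $T(\Gamma)$. It is reflexive whenever it has the congruence subgroup property, that is, whenever $\wh\Gamma\to\Out(\wh\pi)$ is injective.
\end{Remark}

\begin{Remark}\label{open}
If $M$ is a finitely generated module over a $\Gamma$-ring $B$ with a semilinear action, then the square-zero extension $B\oplus M$ is a $\Gamma$-ring. Thus $T(\Gamma)$ acts on all semilinear representations, compatibly with tensor products. Taking $B=A_n$ with the trivial action, we obtain homomorphisms
\[
\Gamma\longrightarrow T(\Gamma)\hookrightarrow\cl_A(\Gamma).
\]
For the groups of Theorem~\ref{main2} the first arrow is bijective. We do not know whether the second is surjective for non-abelian free groups or surface groups. Our proof uses the nonlinear actions of $\Gamma$ on trace rings, and we have not shown that an element of $\cl_A(\Gamma)$ acts on those rings.
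\end{Remark}

\end{document}
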